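\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pps}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{asm}{Assumption}
\newtheorem{rmk}{Remark}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{The exact tradeoff between sampling periods and delays in periodic event-triggered networked control systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which sampling periods and transmission delays can be tolerated by a nonlinear networked control system under the standard emulation assumptions. The system has several asynchronous channels with aperiodic sampling, scheduling protocols, and time-varying delays that may span any number of samples. Each channel is described by three constants: the contraction factor of its protocol, a growth rate, and an $\mathcal{L}_2$ gain. In terms of these constants, a closed-form region of sampling periods and delays is given, on which a dynamic periodic event-triggered scheme ensures input-to-state stability without acknowledgments. The region is then shown to be exact. For every point outside it, there is a system with the same constants that is unstable under periodic transmissions and a constant delay. This system is linear when the growth rate does not exceed the gain. As a consequence, the optimal maximum allowable sampling period is obtained for delays counted in samples, the setting of Yu and Chen. On their two examples, it is between two and fifteen times the reported values.
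\end{abstract}

\section{INTRODUCTION}
\IEEEPARstart{I}{n} a networked control system (NCS), the plant and the controller exchange packets over shared channels. Signals are sampled irregularly, sensor nodes take turns, and packets arrive late. A basic design question is how large the maximum allowable sampling period (MASP) and the maximum allowable delay (MAD) can be.

For nonlinear plants, this question is usually studied by emulation \cite{Walsh}, \cite{NT}: the controller is designed for an ideal network, and a few constants then measure its sensitivity to the network. These are the contraction factor $\lambda$ of the protocol, a growth rate $L$ of the network-induced error, and an $\mathcal{L}_2$ gain $\gamma$. Without delays, Carnevale, Teel and Ne\v{s}i\'c \cite{CTN} obtained an explicit bound in terms of $(\lambda,\gamma,L)$; see \cite{Heijmans} for a refinement of their approach. Heemels \emph{et al.} \cite{Heemels} computed tradeoff curves for delays shorter than the transmission interval.

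Longer delays were treated by a Razumikhin argument in \cite{Tolic}. The work closest to ours is that of Yu and Chen \cite{YC}, who allowed a delay to span $D+1$ sampling intervals and called $D$ the maximum allowable delay number in sampling (MADNS). Their MASP is found from $D+2$ Riccati equations whose coefficients grow geometrically with the number of packets in transit. They later included updating disorder \cite{YC2}. The recent preprint \cite{Su} also concerns delays in nonlinear NCSs; its text was not available to us, and no specific comparison with it is made. In the input--output setting, the $\mathcal{L}_2$ gain of the sample-and-hold error is known exactly without delays \cite{Mirkin}, and an upper bound with delays is given in \cite{Cantoni}. To our knowledge, the stability conditions in this literature are only known to be sufficient.

A second design question is which samples need to be sent. In periodic event-triggered control (PETC) \cite{HDT}, \cite{Wang}, this is decided at the sampling instants, and a dynamic variable can be used to save further transmissions \cite{Girard}, \cite{Dolk}. The dynamic PETC of \cite{YC} uses delay-free acknowledgments, or else a worst-case estimate of the number of packets in transit. A scheme without acknowledgments for lossy channels is given in \cite{Zhu}.

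This paper answers the first question exactly, in a form that is compatible with PETC. Its contributions are the following.

First, input-to-state stability is proved on a closed-form region of pairs (MASP, MAD), for a dynamic PETC that needs no acknowledgments (Theorem~\ref{thm:suff}). One inequality covers zero, small and large delays. The assumptions are weaker than the delay-free assumptions of \cite{YC}.

Second, the region is shown to be the largest possible, for all values of $(\lambda,\gamma,L)$ (Theorem~\ref{thm:nec}). Hence no criterion that uses only these constants, and that allows every sample to be sent, can improve on it. In particular, the delay-free bound of \cite{CTN} is optimal.

Third, the optimal MASP for a given MADNS is found (Corollary~\ref{cor:madns}). It is the bound of \cite{CTN} with $1/(1-\lambda)$ increased by $D+1$. For large $D$, it exceeds the bound of \cite{YC} by a factor that is asymptotically at least $\ee$, and exponential in $D$ for the round-robin protocol.

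Section II fixes the notation and Section III describes the system. Section IV states the results, which are evaluated on two examples in Section V. Section VI concludes, and the appendices contain the proofs. Numbered statements of \cite{YC} refer to its arXiv version.

\section{Notations}
The Euclidean norm is $\|\cdot\|$, the $\mathcal{L}_2$ norm is $\|\cdot\|_2$, and $\|\cdot\|_\infty$ is the supremum norm of a signal or the $\mathcal{H}_\infty$ norm of a transfer function. We write $\bar N=\{1,\dots,N\}$, $s_+=\max\{s,0\}$ and $0^0=1$. The classes $\mathcal{K}_\infty$ and $\mathcal{KL}$ have their usual meaning. The Clarke derivative of a locally Lipschitz function $V$ at $x$ in the direction $f$ is $V^\circ(x;f)$. Signals with jumps are right-continuous. The relation $a\asymp b$ means that $a/b$ eventually lies between two positive constants.

\section{Problem formulation}
\subsection{Networked Control Systems}
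The plant and the controller have the joint state $x$ and communicate over $N$ channels. They are described by
\begin{equation}\label{sys}
\dot x=f(x,e,w),\quad v_i=g_i(x),\quad e_i=\hat v_i-v_i,
\end{equation}
for $i\in\bar N$. Here $v_i$ is the signal sent over channel $i$, $\hat v_i$ is the value held at its destination, $e=(e_1,\dots,e_N)$ is the updating error, and $w$ is a bounded measurable disturbance. The function $f$ is continuous and each $g_i$ is continuously differentiable. Let $f_{v_i}=\frac{\partial g_i}{\partial x}f$. This form includes the configuration of \cite{YC}.

Each channel has its own clock, protocol and parameters. The index $i$ is omitted whenever a single channel is discussed.

\subsection{Delays and Scheduling Protocols}
A channel is sampled at instants $0=s_0<s_1<\cdots$ with $s_j\to\infty$. Put $\tau_j=s_{j+1}-s_j$, and for convenience $s_j=jT$ for $j<0$, where $T$ is the MASP. The transmitter keeps a counter $\bar k_j$ and a copy $\bar v_j$ of the value that the holder will have once all packets sent up to $s_j$ have been applied. Initially $\bar k_{-1}=0$, and both sides hold the same value $\bar v_{-1}$.

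At $s_j$ the transmission error is $\bar e_j=\bar v_{j-1}-v(s_j)$. If the sample is transmitted, then
\begin{equation}\label{protocol}
\bar v_j=v(s_j)+h(\bar k_{j-1},\bar e_j),\quad \bar k_j=\bar k_{j-1}+1,
\end{equation}
where $h$ is the scheduling protocol \cite{NT}. If it is skipped, then $\bar v_j=\bar v_{j-1}$ and $\bar k_j=\bar k_{j-1}$.

\begin{asm}\label{asm:net}
For each channel there are $T>0$ and $d\ge0$ such that $\tau_j\le T$ for all $j$, and
\[
\hat v(t)=\bar v_{\jmath(t)},\quad s_{\jmath(t)}\le t<s_{\jmath(t)+1}+d,\quad t\ge0,
\]
for some piecewise constant index $\jmath(t)\ge-1$.
\end{asm}

\begin{rmk}\label{rmk:net}
Suppose that every packet is delayed by at most $d$, and that the holder applies packets in the order in which they were sent. Then Assumption~\ref{asm:net} holds: take for $\jmath(t)$ the largest $j$ such that $s_j\le t$ and all packets sent up to $s_j$ have arrived. Numbered packets may therefore overtake each other. An MADNS equal to $D$ means that a packet sent at $s_j$ arrives by $s_{j+D+1}$, so one can take $d=(D+1)T$.
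\end{rmk}

\subsection{Evolution of Updating Errors}
\begin{asm}\label{asm:prot}
For each channel there are a function $W$ and constants $M,\underline\beta>0$ and $\lambda\in[0,1)$ such that, for all $k,e,e'$,
\begin{gather*}
W(k,0)=0,\quad W(k,e)\ge\underline\beta\|e\|,\\
|W(k,e)-W(k,e')|\le M\|e-e'\|,\\
W(k+1,h(k,e))\le\lambda W(k,e).
\end{gather*}
\end{asm}

We measure the errors at the holder and at the transmitter by
\[
z(t)=W(\bar k_{\jmath(t)},e(t)),\qquad b_j=W(\bar k_{j-1},\bar e_j).
\]
Let $\hat b_j=b_j$ if sample $j$ is skipped, and $\hat b_j=0$ otherwise. Put $\mathcal{I}_n=[s_n+d,s_{n+1}+d)$. The effect of the initial error and of the skipped samples is described by $\zeta(t)=b_0$ for $0\le t<d$, and
\begin{equation}\label{zeta}
\zeta(t)=\lambda^{n+1}b_0+(1-\lambda)\sum_{j=0}^n\lambda^{n-j}\hat b_j,\quad t\in\mathcal{I}_n,\ n\ge0.
\end{equation}
The effect of the motion of $v$ is described by the operator $(Ku)(t)=\int K(t,s)u(s)\dd s$, whose kernel vanishes for $s>t$ and is
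\[
K(t,s)=\lambda^{\#\{j\in\mathbb{Z}\,:\ s<s_j\le t-d\}},\quad s\le t.
\]
Equivalently,
\begin{equation}\label{Kwindow}
(Ku)(t)=(1-\lambda)\sum_{l\ge0}\lambda^l\int_{s_{n-l}}^tu(s)\dd s,\quad t\in\mathcal{I}_n.
\end{equation}
Since $\tau_j\le T$, for $s\le t$ we have
\begin{equation}\label{envelope}
K(t,s)\le\kappa(t-s),\qquad\kappa(s):=\lambda^{\lfloor(s-d)_+/T\rfloor}.
\end{equation}

\begin{pps}\label{pps:error}
Let Assumptions \ref{asm:net}--\ref{asm:prot} hold. If $u=0$ on $t<0$ and $u\ge M\|\dot v\|$ almost everywhere on $t\ge0$, then $z\le\zeta+Ku$ on $t\ge0$.
\end{pps}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\subsection{Triggering Mechanism and Study Objective}
Each channel has a scalar variable $\eta$, with $\eta(0^-)=0$ and $\dot\eta=-a\eta$ between sampling instants. At $s_j$ it evaluates
\begin{equation}\label{trigger}
\Gamma_j=\eta(s_j^-)+R_j-\mu Tb_j^2 .
\end{equation}
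If $\Gamma_j>0$, the sample is skipped and $\eta(s_j)=\Gamma_j$. Otherwise it is transmitted and $\eta(s_j)=\eta(s_j^-)+R_j$. The constants $a,\mu>0$ and the increments $R_j\ge0$ are to be designed. Note that $\eta\ge0$, and that $R_j\equiv0$ gives time-triggered control, in which every sample is sent.

\begin{dfn}
The closed loop is input-to-state stable (ISS) if there are $\beta\in\mathcal{KL}$ and $\psi\in\mathcal{K}_\infty$ such that, for all sampling instants and delays allowed by Assumption~\ref{asm:net}, every maximal solution is defined for all $t\ge0$ and satisfies
\[
\|(x,e,\eta)(t)\|\le\beta(\|(x(0),\bar e_0)\|,t)+\psi(\|w\|_\infty).
\]
Here $\eta$ and $\bar e_0$ collect the variables of all channels.
\end{dfn}

Our objective is to find all pairs $(T,d)$ for which ISS can be guaranteed.

\section{Main results}
We first give the stability region and then show that it is exact. The last two subsections explain the main step of the proof and the implementation.

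\subsection{Stability Analysis}
\begin{asm}\label{asm:V}
There are nonnegative locally Lipschitz functions $V,\delta_i$, nonnegative continuous functions $\bar\delta_i$, $H_i(x,e,w)$, $J_i(x,e,w)$, functions $\underline\alpha,\bar\alpha,\alpha,\alpha_w\in\mathcal{K}_\infty$, and constants $\gamma_i>0$, $L_i\ge0$, $\varepsilon_i\in(0,1)$, such that $\underline\alpha(\|x\|)\le V(x)\le\bar\alpha(\|x\|)$ and, for all $x,e,w$ and $k_1,\dots,k_N$,
\begin{align}
M_i\|f_{v_i}\|&\le H_i+L_iW_i(k_i,e_i),\label{growth}\\
\delta_i^\circ(v_i;f_{v_i})&\le H_i^2+J_i,\label{ddelta}\\
V^\circ(x;f)&\le-\alpha(\|x\|)+\alpha_w(\|w\|)\nonumber\\
&\quad+\sum_{i=1}^N\Big[(1-\varepsilon_i)\gamma_i^2W_i^2(k_i,e_i)-H_i^2\nonumber\\
&\qquad\qquad-J_i-\delta_i(v_i)-\bar\delta_i(\hat v_i)\Big].\label{dV}
\end{align}
\end{asm}

\begin{rmk}
Assumptions \ref{asm:prot}--\ref{asm:V} follow from the delay-free Assumptions 4--6 of \cite{YC}, with the same $\lambda_i$ and $\gamma_i$ and with $L_i=M_{e,i}/\underline\beta_{W_i}$. Those assumptions also require $W(k+1,e)\le\lambda_WW(k,e)$. This is not needed here, because $z$ uses the counter of the holder. The functions $\delta_i,\bar\delta_i,J_i$, which come from \cite{Wang} and \cite{YC}, serve only to skip samples and may be zero.
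\end{rmk}

For given $\gamma$ and $L$, let $\Phi$ solve
\begin{equation}\label{Phi}
\dot\Phi=\tfrac12(\gamma\Phi^2+2L\Phi+\gamma),\qquad\Phi(0)=1,
\end{equation}
and let $T_0=\int_0^\infty(\gamma\phi^2+2L\phi+\gamma)^{-1}\dd\phi$. Then $\Phi$ is an increasing convex bijection from $[-T_0,T_0)$ to $[0,\infty)$. With $\Omega=\sqrt{\gamma^2-L^2}$,
\begin{equation}\label{Phiexplicit}
\Phi(t)=\frac{1+y(t)}{1-y(t)},\qquad y(t)=\frac{\gamma+L}{\Omega}\tan\frac{\Omega t}{2}.
\end{equation}
Such formulas are read as limits if $\gamma=L$, and with hyperbolic functions if $\gamma<L$. Write
\[
d=mT+r,\quad m\in\mathbb{Z}_{\ge0},\quad 0\le r<T,\quad\Lambda=m+\frac1{1-\lambda}.
\]
The region $\mathcal{R}(\lambda,\gamma,L)$ consists of all pairs $(T,d)$ with $0<T\le T_0$, $d\ge0$ and
\begin{equation}\label{region}
\Lambda\,\big[\Phi(r)-\Phi(r-T)\big]\le1 .
\end{equation}

\begin{thm}\label{thm:suff}
Under Assumptions \ref{asm:net}--\ref{asm:V}, the closed loop is ISS if the following conditions hold in each channel.
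\begin{enumerate}
\item $(T,d)\in\mathcal{R}(\lambda,\gamma,L)$.
\item The constant $a>0$ is arbitrary, and $\mu>0$, $\sigma\in(0,1)$ satisfy
\begin{equation}\label{design}
\frac1{1-\sigma}+\frac{(\gamma+L)^2}{\mu}<\frac1{1-\varepsilon}.
\end{equation}
Moreover $R_0=0$ and, for $j\ge1$,
\begin{equation}\label{income}
0\le R_j\le\min\{\tau_{j-1},\sigma\}\,\delta(v(s_j))+\tau_{j-1}\min_n\bar\delta(\bar v_n),
\end{equation}
where $n$ ranges over the indices $-1\le n\le j-1$ with $s_{n+1}+d>s_{j-1}$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

Inequality \eqref{design} holds for any $\sigma<\varepsilon$ and large $\mu$. Thus Item 2) does not restrict $(T,d)$.

\begin{rmk}
For $d=0$, condition \eqref{region} reads $\Phi(-T)\ge\lambda$, which is the bound of \cite{CTN}. In the small-delay case $d<T$ studied in \cite{Heemels}, it reads
\[
\Phi(d)-\Phi(d-T)\le1-\lambda .
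\]
As $T\to0$ with $d$ fixed, its left-hand side tends to $(\gamma+L)d$. Hence every delay below $1/(\gamma+L)$ is tolerated under fast sampling.
\end{rmk}

\subsection{Exactness of the Region}
\begin{thm}\label{thm:nec}
Let $\lambda\in[0,1)$, $\gamma,T>0$ and $L,d\ge0$, and suppose that $(T,d)\notin\mathcal{R}(\lambda,\gamma,L)$. Then there is a disturbance-free system \eqref{sys} with one scalar channel, globally Lipschitz $f$ and linear $g$, with the following properties.
\begin{enumerate}
\item It satisfies Assumptions \ref{asm:prot}--\ref{asm:V}, and also Assumptions 4--6 of \cite{YC}, with the constants $\lambda,\gamma,L$, with $h(k,e)=\lambda e$ and $W(k,e)=|e|$, and with a quadratic $V$.
\item If $s_j=jT$, every sample is transmitted, and every delay equals $d$, then it has an unbounded solution with $\bar v_{-1}=0$.
\end{enumerate}
If $L\le\gamma$, then $f$ can be chosen linear.
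\end{thm}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

Since $R_j\equiv0$ is allowed in Theorem~\ref{thm:suff}, its Item 1) is necessary and sufficient for the conclusion to hold for all systems with the given constants. The destabilizing network is periodic and has a constant delay. Lower bounds on the sampling intervals or on the delays therefore cannot enlarge the region.

\begin{cor}\label{cor:madns}
Let a channel have MADNS $D$. Then the conclusion of Theorem~\ref{thm:suff} holds for all systems with the constants $\lambda,\gamma,L$ if and only if $T\le T_D^*$, where
\begin{equation}\label{TD}
T_D^*=\frac2\Omega\arctan\frac{\Omega}{(\gamma+L)\big(2D+2+\frac{1+\lambda}{1-\lambda}\big)}.
\end{equation}
\end{cor}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\begin{rmk}\label{rmk:compare}
Consider Theorem 1 of \cite{YC} with the storage functions of its Propositions 2--3. It involves a parameter $\tilde\lambda\in(\lambda,1)$ and functions $\phi_l$. Its two inequalities for $\phi_D$ and $\phi_{D+1}$ together give $\phi_{D+1}(T)\ge\tilde\lambda^2\phi_{D+1}(0)$, while its Riccati equation gives
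\[
\dot\phi_{D+1}\le-2(\gamma+L)(\lambda_W/\tilde\lambda)^{D+1}\phi_{D+1}.
\]
Hence every tuning of that theorem satisfies
\begin{equation}\label{old}
T\le\frac{\tilde\lambda^{D+1}\ln(1/\tilde\lambda)}{(\gamma+L)\lambda_W^{D+1}}\le\frac{1}{\ee\,(D+1)(\gamma+L)\lambda_W^{D+1}}.
\end{equation}
In contrast, $(D+1)(\gamma+L)T_D^*\to1$ as $D\to\infty$. The improvement is asymptotically at least $\ee\lambda_W^{D+1}$, and $\lambda_W>1$ for the usual Lyapunov function of the round-robin protocol \cite{Heemels}.
\end{rmk}

\begin{rmk}\label{rmk:scope}
Theorem~\ref{thm:nec} concerns what can be deduced from $(\lambda,\gamma,L)$. A particular plant, or a particular protocol such as try-once-discard, may tolerate more when further properties are used. For $\lambda=0$, the protocol in Theorem~\ref{thm:nec} is the ordinary sampled-data protocol.
\end{rmk}

\subsection{Construction of Weights}
By Proposition~\ref{pps:error} and \eqref{growth}, we have $z\le\zeta+K(H+Lz)$. It remains to bound the gain from $H$ to $z$ for every sampling sequence. We use a variant of the Schur test \cite{HS}, which needs two weight functions.

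Lemma~\ref{lem:profile} in Appendix A provides an explicit increasing function $P$ on $[0,T]$, the worst-case error profile under periodic sampling. For an arbitrary sampling sequence, define
\begin{equation}\label{pq}
\begin{aligned}
p(t)&=P(t-s_n-d),&&t\in\mathcal{I}_n,\\
q(t)&=P(s_{n+1}-t),&&t\in[s_n,s_{n+1}).
\end{aligned}
\end{equation}
Thus $p$ depends on the time since the last arrival deadline, and $q$ on the time until the next sample. Let $K^*$ be the operator with the transposed kernel.

\begin{pps}\label{pps:weights}
If $(T,d)\in\mathcal{R}(\lambda,\gamma,L)$ and $\tau_j\le T$ for all $j$, then almost everywhere
\begin{equation}\label{schur}
K(Lp+\gamma q)\le p,\qquad K^*(Lq+\gamma p)\le q .
\end{equation}
Both are equalities if $s_j=jT$ and equality holds in \eqref{region}.
\end{pps}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\begin{pps}\label{pps:gain}
Under the conditions of Proposition~\ref{pps:weights}, let $z,\zeta,H$ be any bounded nonnegative measurable functions supported on $[0,t_1]$. If $z\le\zeta+K(H+Lz)$ on $[0,t_1]$, then
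\[
\gamma\|z\|_2\le\|H\|_2+(\gamma+L)\|\zeta\|_2 .
\]
\end{pps}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\begin{rmk}
Take $\lambda=L=0$, $\bar e_0=0$, and transmit every sample. Then the worst-case $\mathcal{L}_2$ gain from $\dot v$ to $\hat v-v$ is exactly $1/\gamma$, where $\gamma\in(0,\frac{\pi}{2T}]$ solves
\[
\tan\Big(\frac\pi4+\frac{\gamma r}2\Big)-\tan\Big(\frac\pi4-\frac{\gamma(T-r)}2\Big)=\frac1{m+1}.
\]
The upper bound is Proposition~\ref{pps:gain}. It is approached by $s_j=jT$, delay $d$, and $\dot v=q$ on a long interval, since then $\gamma Kq=p$ and $p,q$ have equal mean squares. For $d=0$ this is the gain $2T/\pi$ of \cite{Mirkin}. For $d=T$ it is about $1.55\,T$, whereas \cite[Lemma~3]{Cantoni}, with $\tau'=\tau^\circ=\tau^\natural=T$, gives about $2.69\,T$.
\end{rmk}

\subsection{Implementation of Dynamic PETC}
The rule \eqref{trigger} uses only the local samples and the variables of the transmitter. It needs no acknowledgment and no estimate of the number of packets in transit. No equation is integrated online, since $\eta(s_j^-)=\ee^{-a\tau_{j-1}}\eta(s_{j-1})$. The second term of \eqref{income} needs the recent values of $\bar v$, and it may be dropped.

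Suppose that sampling is periodic with $T\le\sigma$, and that $R_j$ takes its largest value. Then a sample with $j\ge1$ is skipped at least whenever
\begin{equation}\label{static}
\mu W^2(\bar k_{j-1},\bar e_j)<\delta(v(s_j)).
\end{equation}
A margin in \eqref{region} can be spent on reducing $\mu$. Indeed, Assumption~\ref{asm:V} remains valid if $\gamma$ and $\varepsilon$ are increased with $(1-\varepsilon)\gamma^2$ fixed. We do not claim that the rule minimizes the number of transmissions.

\section{Numerical examples}
We take as given the constants reported for the two examples of \cite{YC}. The new figures below come from closed formulas, not from simulations.

\subsection{Example 1}
The first example is a polynomial plant with two sampled-data channels, for which $(\lambda,\gamma,L)=(0,8.36,2)$ and $\lambda_W=1$. Table~\ref{tab} shows that $T_D^*$ is about $6$ to $15$ times the largest reported MASP. It also exceeds the ceiling \eqref{old} on all tunings of \cite{YC}.

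\begin{table}[!hbtp]
\caption{MASP in seconds.}\label{tab}
\centering
\begin{tabular}{c|c|c|c|c}
\hline
Example & $D$ & Reported in \cite{YC} & Ceiling \eqref{old} & $T_D^*$\\
\hline
1 & 0 & 0.0109 & 0.0355 & 0.0629\\
1 & 1 & 0.0055 & 0.0178 & 0.0383\\
1 & 2 & 0.0027 & 0.0118 & 0.0275\\
1 & 3 & 0.0014 & 0.0089 & 0.0214\\
2 & 1 & 0.0016 & 0.0034 & 0.0037\\
\hline
\end{tabular}
\end{table}

Alternatively, keep $D=1$ and the period $T=0.0055$. Then \eqref{TD} allows $\gamma$ to be raised to $69$, and \eqref{design} holds with $\sigma=0.01$ and $\mu=76$. By \eqref{static}, a sample is skipped whenever $76\,\bar e_j^2<\delta(v(s_j))$. The static rule of \cite{YC}, with its value $\tilde\lambda=0.5$, skips only if $8\cdot8.36^2\,\bar e_j^2\le\delta(v(s_j))$, and this coefficient is about $559$.

\subsection{Example 2}
The second example is a robot arm with two nodes under the try-once-discard protocol. Here $(\lambda,\gamma,L)=(1/\sqrt2,46.1014,8.351)$, $\lambda_W=1$ and $D=1$. The last row of Table~\ref{tab} shows that the MASP is more than doubled.

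\section{Conclusions}
Under the standard emulation assumptions, the tolerable sampling periods and delays were shown to be exactly those satisfying \eqref{region} with $T\le T_0$. The worst network is periodic with a constant delay, and the whole region is available to a dynamic PETC without acknowledgments. Any further enlargement must use more information about the system or the protocol than the three constants. Finding the exact regions of specific protocols, such as round-robin and try-once-discard, remains open.

\section*{APPENDIX A: LEMMAS}
\begin{lem}\label{lem:profile}
Let $0<T\le T_0$ and $\Theta=1-\Lambda[\Phi(r)-\Phi(r-T)]$. There is a continuous, piecewise smooth, increasing function $P$ on $[0,T]$, with $P(0)=\Phi(r-T)\ge0$, that has the following property. Let $\bar P$ be the $T$-periodic extension of $P|_{[0,T)}$, and let $F(\ell)=\int_{-\ell}^0\bar P(s)\dd s$. Then for all $\theta\in[0,T]$,
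\begin{multline}\label{identity}
\frac{\lambda(\gamma+L)}{1-\lambda}F(T)+\gamma F(d+\theta)+LF(d)\\
+L\int_0^\theta P(s)\dd s=P(\theta)-\Theta .
\end{multline}
\end{lem}
\begin{IEEEproof}
The function $E(t)=\cos\Omega t+\frac{\gamma+L}{\Omega}\sin\Omega t$ satisfies
\[
\dot E(t)=LE(t)+\gamma E(-t),\qquad E(t/2)=\Phi(t)E(-t/2).
\]
As long as $E$ is positive on $[-t,t]$, it increases there, so $E(t)\ge1$ and $E(-t)=E(t)/\Phi(2t)$. Hence $E$ is increasing on $[-T_0/2,T_0/2]$, and positive except at the left endpoint. Define
\[
P(\theta)=\begin{cases}
E\big(\theta-\frac{T-r}2\big)\big/E\big(\frac{T-r}2\big),&0\le\theta\le T-r,\\[2pt]
E\big(\theta-T+\frac r2\big)\big/E\big(-\frac r2\big),&T-r\le\theta\le T.
\end{cases}
\]
Then $P(0)=\Phi(r-T)$, $P(T-r)=1$ and $P(T)=\Phi(r)$. Modulo $T$, the map $\theta\mapsto-d-\theta$ reflects each of the two subintervals about its midpoint. Therefore, almost everywhere,
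\begin{equation}\label{Pode}
\dot P(\theta)=LP(\theta)+\gamma\bar P(-d-\theta).
\end{equation}
Integration gives $(\gamma+L)F(T)=\Phi(r)-\Phi(r-T)$.

By \eqref{Pode}, the two sides of \eqref{identity} have the same derivative. At $\theta=T-r$, both $F(d+\theta)$ and $F(d)+\int_0^\theta P$ equal $(m+1)F(T)$. The left-hand side is then $\Lambda(\gamma+L)F(T)=1-\Theta$, which equals the right-hand side.
\end{IEEEproof}

\begin{lem}\label{lem:window}
Let $(t_j)_{j\in\mathbb{Z}}$ be increasing and unbounded in both directions, with $t_{j+1}-t_j\le T$. Let $\theta(t)=t-t_j$ on $[t_j,t_{j+1})$. Then $\int_{\mathcal{J}}P(\theta(t))\dd t\le F(\ell)$ for every interval $\mathcal{J}$ of length at most $\ell$.
\end{lem}
\begin{IEEEproof}
Since $P\ge0$ and $F(\ell+T)=F(\ell)+F(T)$, it suffices to treat intervals of length exactly $\ell\le T$. Fix $c\in(0,T)$. The set $\{t:\theta(t)>c\}$ is a union of intervals of length at most $T-c$, any two of which are separated by a gap of length at least $c$. Either $\mathcal{J}$ meets at most one of these intervals, or it contains a gap. In both cases its intersection with the set has measure at most $\min\{\ell,T-c\}$. Hence
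\[
\int_{\mathcal{J}}P(\theta(t))\dd t\le\ell P(0)+\int_0^T\dot P(c)\min\{\ell,T-c\}\dd c .
\]
The right-hand side equals $\int_{T-\ell}^TP=F(\ell)$.
\end{IEEEproof}

The next three facts are standard.

\begin{lem}[Comparison principle, cf.\ \cite{SW}]\label{lem:iss}
For each $\alpha\in\mathcal{K}_\infty$ there is $\beta\in\mathcal{KL}$ such that every locally absolutely continuous $U\ge0$ with $\dot U\le-\alpha(U)+c$ almost everywhere, where $c\ge0$, satisfies $U(t)\le\beta(U(0),t)+\alpha^{-1}(2c)$.
\end{lem}

\begin{lem}[Analytic Fredholm theorem {\cite[Thm.~VI.14]{RS}}]\label{lem:fred}
Let $\mathcal{A}(z)$ be compact operators on a Hilbert space, analytic in $z$ on a connected open set. If $I-\mathcal{A}(z)$ is invertible at one point, then it is invertible outside a discrete set.
\end{lem}

\begin{lem}[Bounded real lemma \cite{ZDG}]\label{lem:brl}
Let $A$ be Hurwitz and $\|C(sI-A)^{-1}B\|_\infty<\gamma$. Then there are a positive definite quadratic form $V$ and $c>0$ such that $\dot V\le-c\|x\|^2+\gamma^2\|e\|^2-\|Cx\|^2$ along $\dot x=Ax+Be$.
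\end{lem}

\section*{APPENDIX B: PROOFS}
\begin{IEEEproof}[Proof of Proposition \ref{pps:error}]
Let $b_j^+=W(\bar k_j,\bar v_j-v(s_j))$. By \eqref{protocol} and Assumption~\ref{asm:prot},
\begin{equation}\label{rec}
b_j^+\le\lambda b_j+(1-\lambda)\hat b_j\le b_j,\qquad b_{j+1}\le b_j^++\int_{s_j}^{s_{j+1}}u .
\end{equation}
Let $t\in\mathcal{I}_n$ with $n\ge0$. Assumption~\ref{asm:net} gives $j:=\jmath(t)\ge n$, so
\[
z(t)\le b_j^++\int_{s_j}^tu\le b_n^++\int_{s_n}^tu .
\]
Induction on \eqref{rec} gives
\[
b_n^+\le\zeta(t)+\sum_{l=1}^n\lambda^l\int_{s_{n-l}}^{s_{n-l+1}}u .
\]
The two bounds add up to $z(t)\le\zeta(t)+(Ku)(t)$. For $t<d$, the same argument gives $z(t)\le b_0+\int_0^tu=\zeta(t)+(Ku)(t)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{pps:weights}]
Let $t\in\mathcal{I}_n$ and $\theta=t-s_n-d$. The interval $[s_{n-l},s_n+d]$ has length at most $d+lT$. Applying Lemma~\ref{lem:window} to the points $s_j+d$ gives
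\[
\int_{s_{n-l}}^tp\le lF(T)+F(d)+\int_0^\theta P .
\]
Applying it to the points $-s_j$, in reversed time, gives
\[
\int_{s_{n-l}}^tq\le lF(T)+F(d+\theta).
\]
Both are equalities if $s_j=jT$. Insert them in \eqref{Kwindow} and use $(1-\lambda)\sum_ll\lambda^l=\lambda/(1-\lambda)$. By \eqref{identity}, we obtain $K(Lp+\gamma q)\le p-\Theta$, and $\Theta\ge0$ by \eqref{region}.

For the second inequality, let $K',p',q'$ correspond to the sequence $s_j'=-s_{-j}$. Almost everywhere,
\begin{gather*}
K'(d-s,d-t)=K(t,s),\\
p'(d-t)=q(t),\qquad q'(d-t)=p(t).
\end{gather*}
So the first inequality for $(s_j')$ is the second one for $(s_j)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{pps:gain}]
Suppose first that $P(0)>0$, so that $p$ and $q$ are bounded away from zero. Let $y=K(H+Lz)$ on $[0,t_1]$ and $y=0$ elsewhere, and put $G=H+L\zeta$. Then $z\le\zeta+y$ and $y\le K(G+Ly)$. The Cauchy--Schwarz inequality and \eqref{schur} give
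\[
y^2\le K(\gamma q+Lp)\cdot K\Big(\frac{G^2}{\gamma q}+\frac{Ly^2}p\Big)\le p\,K\Big(\frac{G^2}{\gamma q}+\frac{Ly^2}p\Big).
\]
Multiply by $(\gamma p+Lq)/p$, integrate, and use the second inequality in \eqref{schur}:
\[
\gamma\int y^2+L\int\frac{qy^2}p\le\frac1\gamma\int G^2+L\int\frac{qy^2}p .
\]
Thus $\gamma\|y\|_2\le\|H\|_2+L\|\zeta\|_2$, and the claim follows.

If $P(0)=0$, then $r=0$ and $T=T_0$, and \eqref{region} forces $\lambda=d=0$. Replacing $\gamma$ by any $\gamma'\in(0,\gamma)$ increases $T_0$, so the first case applies to $\gamma'$. Now let $\gamma'\to\gamma$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:suff}]
We build a storage function from exponentially weighted integrals, as is done for integral quadratic constraints \cite{Hu}. Fix a solution and a channel. Let $\rho\in(0,a]$ satisfy $\lambda\ee^{\rho T}<1$, and write
\[
\langle y\rangle_t=\int_0^t\ee^{-\rho(t-s)}y(s)\dd s,\quad
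B(t)=\sum_{0\le s_j\le t}\ee^{-\rho(t-s_j)}\hat b_j^2 .
\]
Terms $o(1)$ refer to $\rho\to0$. They and the constants $C_1,C_2$ are independent of $t$, the solution and the timing.

\textbf{Step 1: skipped samples.} Put
\[
\Pi=\sigma(H^2+J)+\delta(v)+\bar\delta(\hat v).
\]
By \eqref{ddelta}, for $s\in[s_{j-1},s_j]$,
\[
\delta(v(s_j))\le\delta(v(s))+\int_{s_{j-1}}^{s_j}(H^2+J).
\]
Integrate this over the last $\min\{\tau_{j-1},\sigma\}$ time units before $s_j$. By Assumption~\ref{asm:net}, the values of $\hat v$ on $[s_{j-1},s_j)$ are among the $\bar v_n$ in \eqref{income}. Hence $R_j\le\int_{s_{j-1}}^{s_j}\Pi$. The variable $\eta$ jumps by $R_j-\mu T\hat b_j^2$ at $s_j$, and $\dot\eta\le-\rho\eta$ in between. Therefore
\begin{equation}\label{account}
\eta(t)+\mu TB(t)\le\ee^{\rho T}\langle\Pi\rangle_t .
\end{equation}

The coefficients in \eqref{zeta} sum to one, so on $\mathcal{I}_n$,
\[
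\zeta^2\le\lambda^{n+1}b_0^2+(1-\lambda)\sum_{j=0}^n\lambda^{n-j}\hat b_j^2 .
\]
The interval $\mathcal{I}_n$ has length at most $T$, and its points $s$ satisfy $0\le s-s_j\le d+(n-j+1)T$ for $j\le n$. It follows that, for some $C_1>0$ depending on $\rho$,
\begin{align}
\langle\zeta^2\rangle_t&\le C_1\ee^{-\rho t}b_0^2+\frac{(1-\lambda)\ee^{\rho(d+T)}}{1-\lambda\ee^{\rho T}}\,TB(t),\label{zint}\\
\zeta(t)^2&\le\ee^{\rho(d+T)}\big(\ee^{-\rho t}b_0^2+B(t)\big).\label{zpoint}
\end{align}
Define
\[
Q(t)=(1-\sigma)\langle H^2\rangle_t+\langle\Pi\rangle_t+\mu C_1\ee^{-\rho t}b_0^2 .
\]
By \eqref{account} and \eqref{zint},
\begin{equation}\label{Qbound}
(1-\sigma)\langle H^2\rangle_t+\mu\langle\zeta^2\rangle_t\le(1+o(1))Q(t).
\end{equation}

\textbf{Step 2: weighted gain.} Proposition~\ref{pps:error} applies with $u=H+Lz$. For a signal $y$, let $y_\rho(s)=\ee^{\rho(s-t)/2}y(s)$ on $[0,t]$ and zero elsewhere, so that $\|y_\rho\|_2^2=\langle y^2\rangle_t$. On $[0,t]$,
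\[
z_\rho\le\big[\zeta_\rho+\tilde Ku_\rho\big]+K(H_\rho+Lz_\rho),
\]
where $\tilde K$ has the kernel $(\ee^{\rho(s-s')/2}-1)K(s,s')$. By \eqref{envelope} and Young's convolution inequality, the norm of $\tilde K$ is at most $\int_0^\infty(\ee^{\rho s/2}-1)\kappa(s)\dd s=o(1)$. Proposition~\ref{pps:gain}, with the bracket in place of $\zeta$, therefore gives
\[
\gamma\|z_\rho\|_2\le(1+o(1))\big(\|H_\rho\|_2+(\gamma+L)\|\zeta_\rho\|_2\big).
\]
By the Cauchy--Schwarz inequality and \eqref{Qbound},
\[
\gamma^2\langle z^2\rangle_t\le(1+o(1))\Big(\frac1{1-\sigma}+\frac{(\gamma+L)^2}\mu\Big)Q(t).
\]
In view of \eqref{design}, we can fix $\rho>0$ and $\vartheta<1$, common to all channels, such that $(1-\varepsilon)\gamma^2\langle z^2\rangle_t\le\vartheta Q(t)$ for all $t$.

\textbf{Step 3: storage function.} Let
\[
\Psi(t)=Q(t)-(1-\varepsilon)\gamma^2\langle z^2\rangle_t\ge(1-\vartheta)Q(t).
\]
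It is locally absolutely continuous, $\Psi(0)=\mu C_1b_0^2$, and
\[
\dot\Psi\le-\rho\Psi+H^2+J+\delta(v)+\bar\delta(\hat v)-(1-\varepsilon)\gamma^2z^2 .
\]
By \eqref{envelope}, $(Ku)(t)^2\le\langle u^2\rangle_t\int_0^\infty\kappa(s)^2\ee^{\rho s}\dd s$, and the integral is finite. Combining this with Proposition~\ref{pps:error}, \eqref{account} and \eqref{zpoint} gives
\begin{equation}\label{coercive}
\|e(t)\|^2+\eta(t)\le C_2\Psi(t).
\end{equation}

Finally, let $U=V(x)+\sum_i\Psi_i$. Apply \eqref{dV} with $k_i$ equal to the counter $\bar k_{\jmath(t)}$ of channel $i$. Almost everywhere,
\[
\dot U\le-\alpha(\|x\|)-\rho\sum_i\Psi_i+\alpha_w(\|w\|)\le-\alpha_U(U)+\alpha_w(\|w\|_\infty),
\]
where $\alpha_U(s)=\min\{\alpha(\bar\alpha^{-1}(s/2)),\rho s/2\}$. Lemma~\ref{lem:iss}, \eqref{coercive} and $b_0\le M\|\bar e_0\|$ give the ISS estimate. In particular, maximal solutions are bounded and hence complete.
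\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:nec}]
The plant will be a bank of resonators that turns the extremal error $p$ into the extremal input $\gamma q$. Linear perturbations acting at the aliased frequencies were studied for sampled-data systems in \cite{DG}. They lose nothing here because $q$ is a time reversal of $p$. Throughout, $s_j=jT$, and $s,z$ denote complex variables.

\textbf{Step 1: reduction to equality.} Multiplying $(\gamma,L)$ by $\vartheta$ replaces $\Phi(t)$ by $\Phi(\vartheta t)$ and $T_0$ by $T_0/\vartheta$. Let $\vartheta_1=\min\{1,T_0/T\}$. The continuous function
\[
\vartheta\mapsto\Lambda[\Phi(\vartheta r)-\Phi(\vartheta(r-T))],\quad0\le\vartheta\le\vartheta_1,
\]
vanishes at $0$. If $\vartheta_1=1$, its final value exceeds $1$ by hypothesis. If $\vartheta_1<1$, its final value is at least $\Phi(0)-\Phi(-T_0)=1$, by convexity. Hence equality holds in \eqref{region} for $(\gamma_0,L_0)=\vartheta(\gamma,L)$ with some $\vartheta\in(0,1)$.

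Let $p,q$ be the weights \eqref{pq} for $(\gamma_0,L_0)$. They are $T$-periodic and positive almost everywhere, and
\begin{equation}\label{eigen}
K(L_0p+\gamma_0q)=p,\qquad K^*(L_0q+\gamma_0p)=q .
\end{equation}
Since $q(t)=p(d-t)$, their Fourier coefficients at $\omega_n=2\pi n/T$ have equal moduli. So $q_n=c_np_n$ for some $c_n$ with $|c_n|=1$, $c_{-n}=\overline{c_n}$ and $c_0=1$. Fix $\gamma_0<\gamma_1<\gamma_2<\gamma$.

\textbf{Step 2: a limiting operator.} Let $\mathcal{H}$ be the Hilbert space of complex $T$-periodic square-integrable functions. Let $\mathcal{C}$ multiply the $n$th Fourier coefficient by $c_n$, so that $\mathcal{C}p=q$. For ${\rm Re}\,s\ge0$, define $K_s\phi=\ee^{-st}K(\ee^{st}\phi)$ on $\mathcal{H}$. Its kernel on $[0,T]^2$ is
\[
\sum_{n\ge0}K(t,t'-nT)\,\ee^{-s(t-t'+nT)},
\]
and this series converges uniformly by \eqref{envelope}. Thus $K_s$ is compact, norm-continuous in $s$, and analytic for ${\rm Re}\,s>0$.

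The operator $I-L_0K_0$ is invertible. Indeed, if $\phi=L_0K_0\phi$, then $|\phi|\le L_0K_0|\phi|$. Multiplying by $L_0q+\gamma_0p$, integrating over a period and using \eqref{eigen} gives $\int_0^Tp|\phi|\le0$, so $\phi=0$. Consider
\[
\mathcal{A}(z)=K_0\Big(L_0I+\frac{\gamma_1}{1+z}\mathcal{C}\Big),\qquad{\rm Re}\,z>0 .
\]
Then $I-\mathcal{A}(z)$ is invertible for large $z$, while $\mathcal{A}(z_0)p=p$ at $z_0=\gamma_1/\gamma_0-1>0$. By Lemma~\ref{lem:fred}, there is a closed disc $\mathbb{D}\subset\{{\rm Re}\,z>0\}$ centered at $z_0$, on whose boundary $I-\mathcal{A}(z)$ is invertible.

\textbf{Step 3: a finite-dimensional plant.} For small $\nu>0$, let
\[
\Delta(s)=\gamma_1\sum_{|n|\le\nu^{-1/2}}\frac{c_n\nu}{s-\ii\omega_n+\nu}.
\]
It has a real realization $C(sI-A)^{-1}B$ with $A$ Hurwitz. For ${\rm Re}\,s\ge0$, each summand has modulus at most $1$. Each has modulus at most $\nu T/\pi$, except possibly the one whose $\omega_n$ is nearest to ${\rm Im}\,s$. Hence $\|\Delta\|_\infty\le\gamma_1+O(\nu^{1/2})$. With $\epsilon=0$ or $\epsilon=\nu^2$, consider the plant with state $x=(\xi,v)$,
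\begin{equation}\label{linplant}
\dot\xi=A\xi+Be,\qquad\dot v=-\epsilon v-L_0e-C\xi .
\end{equation}
Its transfer function from $e$ to $-\dot v$ is
\[
G(s)=\frac{s}{s+\epsilon}\,(L_0+\Delta(s)).
\]
Let $\mathcal{G}_\nu(z)$ multiply the $n$th Fourier coefficient by $G(\nu z+\ii\omega_n)$. Uniformly in $n$ and $z\in\mathbb{D}$,
\[
G(\nu z+\ii\omega_n)=L_0+\frac{\gamma_1c_n}{1+z}\mathbf{1}_{\{|n|\le\nu^{-1/2}\}}+O(\nu^{1/2}).
\]
Since $K_0$ is compact, its norm on the modes $|n|>\nu^{-1/2}$ tends to zero. Therefore $\mathcal{A}_\nu(z):=K_{\nu z}\mathcal{G}_\nu(z)$ converges in norm to $\mathcal{A}(z)$, uniformly on $\mathbb{D}$, as $\nu\to0$.

Suppose that $I-\mathcal{A}_\nu$ were invertible throughout $\mathbb{D}$ for a sequence $\nu\to0$. The inverses are analytic and eventually uniformly bounded on the boundary. By the maximum principle they are then uniformly bounded at $z_0$. This contradicts $(I-\mathcal{A}_\nu(z_0))p\to0$. By compactness, for every small $\nu$ there are thus $z\in\mathbb{D}$ and $\phi\ne0$ with $\phi=\mathcal{A}_\nu(z)\phi$.

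\textbf{Step 4: instability.} Put $s=\nu z$ and $e(t)=\ee^{st}\phi(t)$ for $t\in\mathbb{R}$. Let $x$ be the response of \eqref{linplant} to $e$ that starts from rest at $t=-\infty$; the integrals converge since ${\rm Re}\,s>0$. Then $-\dot v=\ee^{st}\mathcal{G}_\nu(z)\phi$, and so $e=-K\dot v$. By \eqref{Kwindow}, on $\mathcal{I}_n$,
\[
e(t)=\bar v_n-v(t),\qquad\bar v_n:=(1-\lambda)\sum_{l\ge0}\lambda^lv(s_{n-l}).
\]
Moreover $\bar v_n=v(s_n)+\lambda(\bar v_{n-1}-v(s_n))$. This is a complex solution of the loop with protocol $h=\lambda e$ and delay $d$.

For any solution of this loop, the vector
\[
X_n=(x(s_n),\bar v_{n-1},\dots,\bar v_{n-m-1})
\]
obeys $X_{n+1}=\mathbf{M}X_n$ with a real matrix $\mathbf{M}$. The solution above shows that $\ee^{sT}$ is an eigenvalue of $\mathbf{M}$, of modulus greater than $1$. A corresponding left eigenvector has a nonzero $x$-part. Otherwise it would be a left eigenvector of the diagonal block of $\mathbf{M}$ belonging to the $\bar v$'s, whose eigenvalues lie in $\{0,\lambda\}$.

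Hence $X_n$ grows exponentially for some real $X_0=(x(0),0,\dots,0)$, which is an initial state with $\bar v_{-1}=0$ and no packet in transit. Let $S(t)=\max_{[0,t]}\|x\|$ along this solution. We have $|\bar v_n|\le S(s_n)$, so the Jordan form of $\mathbf{M}$ gives
\begin{equation}\label{Sgrowth}
S(t)\asymp t^{k}\ee^{\varrho t}\quad\text{for some }k\ge0\text{ and }\varrho>0 .
\end{equation}

\textbf{Step 5: the case $L\le\gamma$.} Take $\epsilon=\nu^2$ and $H=|\epsilon v+C\xi|$. Then \eqref{growth} holds with $M=1$. The state matrix of \eqref{linplant} is Hurwitz, and the transfer function from $e$ to $\epsilon v+C\xi$ is
\[
\frac{s\Delta(s)-\epsilon L_0}{s+\epsilon}.
\]
At $s=\ii\omega$ with $|\omega|\ge\nu^{3/2}$, its modulus is at most $\|\Delta\|_\infty+L_0\nu^{1/2}$. For $|\omega|\le\nu^{3/2}$, we have $\Delta(\ii\omega)=\gamma_1+O(\nu^{1/2})$, and $|\ii\omega\gamma_1-\epsilon L_0|\le\gamma_1|\ii\omega+\epsilon|$ because $L_0\le\gamma_0$. So its norm is below $\gamma_2$ for small $\nu$. By Lemma~\ref{lem:brl}, there is a positive definite quadratic $V$ with
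\begin{equation}\label{margin}
\dot V+H^2\le-c\|x\|^2+\gamma_3^2e^2
\end{equation}
for some $c>0$ and $\gamma_3<\gamma$.

\textbf{Step 6: the case $L>\gamma$.} Take $\epsilon=0$, and fix $\nu$ so small that Step 4 applies and $\|\Delta\|_\infty<\gamma_2$. We modify the plant away from the solution in \eqref{Sgrowth}. Write $u=-L_0e-C\xi$, and add a state $\chi$ with $\dot\chi=-\chi+|e|$ and $\chi(0)=1$.

Along that solution $|e|\le2S$, and $S(t)\le c_1(1+\int_0^t|e|)$ for some $c_1$, since $A$ is Hurwitz. By \eqref{Sgrowth}, there is $t_1>0$ such that $c_1(1+\int_0^{t-t_1}|e|)\le S(t)/2$ for all large $t$. For such $t$,
\[
S(t)\le2c_1\int_{t-t_1}^t|e|\le2c_1\ee^{t_1}\chi(t).
\]
Also $\chi(t)\ge\ee^{-t}$. Hence there is $R>0$ with $|u|+|v|\le R\chi$ for all $t\ge0$.

Let ${\rm sat}(u)$ be the projection of $u$ on the interval $[-(R|\chi|+v)_+,(R|\chi|-v)_+]$. For $\epsilon_1\in(0,\frac12]$, replace the equation for $v$ by
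\[
\dot v={\rm sat}(u)-\epsilon_1\,{\rm sgn}(v)\,(|v|-R|\chi|)_+ .
\]
The new plant, with state $x=(\xi,v,\chi)$, is globally Lipschitz and keeps the unbounded solution. Since $|{\rm sat}(u)|\le|u|$, it satisfies \eqref{growth} with $H=|C\xi|+\epsilon_1|v|$. From $v\,{\rm sat}(u)\le|v|(R|\chi|-|v|)_+\le R^2\chi^2/4$ we obtain
\[
\tfrac{\rm d}{{\rm d}t}v^2\le-\epsilon_1v^2+R^2\chi^2,\qquad\tfrac{\rm d}{{\rm d}t}\chi^2\le-\chi^2+e^2 .
\]
Let $V_0(\xi)$ and $c_0>0$ be given by Lemma~\ref{lem:brl} for $\Delta$ and $\gamma_2$. Then $V=V_0+\sqrt{\epsilon_1}(v^2+2R^2\chi^2)$ satisfies
\begin{align*}
\dot V+H^2\le&-c_0\|\xi\|^2+2\epsilon_1|C\xi||v|-(\epsilon_1^{3/2}-\epsilon_1^2)v^2\\
&-\sqrt{\epsilon_1}R^2\chi^2+(\gamma_2^2+2\sqrt{\epsilon_1}R^2)e^2 .
\end{align*}
The cross term is at most $\frac{c_0}2\|\xi\|^2+O(\epsilon_1^2)v^2$. So \eqref{margin} holds for small $\epsilon_1$.

\textbf{Step 7: the remaining terms.} In both cases, $H^2$, $f_v^2$, $v^2$ and $\hat v^2$ are bounded by multiples of $\|x\|^2+e^2$. Take $\delta(v)=\bar\delta(v)=c'v^2$ and $J=c'(v^2+f_v^2)$, so that \eqref{ddelta} holds. For small $c'>0$, the margin in \eqref{margin} absorbs these terms and gives \eqref{dV}. It also absorbs a factor slightly above $1$ in front of $H^2+J$, as in Assumption 6 of \cite{YC}. The conditions on the protocol hold trivially.
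\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:madns}]
By Remark~\ref{rmk:net}, Assumption~\ref{asm:net} holds with $d=(D+1)T$. Conversely, periodic sampling with this constant delay is compatible with MADNS $D$. By Theorems \ref{thm:suff} and \ref{thm:nec}, the criterion is therefore $(T,(D+1)T)\in\mathcal{R}(\lambda,\gamma,L)$. Here $m=D+1$ and $r=0$, so \eqref{region} becomes $\Phi(-T)\ge1-1/\Lambda$. By \eqref{Phiexplicit}, this means $y(T)\le1/(2\Lambda-1)$, which is $T\le T_D^*$.
\end{IEEEproof}

\end{document}
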